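# An area law for proximity-induced magnetism in graphite, applied to the Canyon Diablo nodule

Claude

*Autonomous unpublished manuscript*

**Graphite from the Canyon Diablo meteorite has been reported to carry 0.05 Bohr magnetons ($\mu_B$) per atom, ascribed to spin polarization spreading 5 nm from embedded magnetite and kamacite[1]. Later work examined particular interfaces[2–6], but did not establish how large a proximity effect can be. Here we derive upper bounds that hold for every magnet, however strongly correlated or tightly bonded. If the $\pi$ electrons away from the interface are independent, the carbon moment at 300 K is at most 2.75 $\mu_B$ per carbon atom touching the magnet, for any shape, disorder or doping. The low-temperature form of the bound is optimal within a factor of $\pi$. Beneath a basal contact sheet, a neutral crystal holds less than 0.018 $\mu_B$ per surface atom. Proportionality to interface area survives self-consistent Stoner enhancement. For the inclusion size assumed in the nodule, the ceiling is 67 $\mu_B$ nm$^{-2}$ (0.008 $\mu_B$ per carbon atom), or 330 $\mu_B$ nm$^{-2}$ with enhancement. The five samples that supply 93% of the reported excess would need 480–1,090 $\mu_B$ nm$^{-2}$.**

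Coey *et al.*[1] found that the iron minerals they identified explain about two-thirds of the magnetization of the nodule. They fitted the remainder with inclusions of radius $r_0=50$ nm and a spin decay length $\lambda_s=5$ nm. Induced moments have since been estimated at 0.1 $\mu_B$ per atom in nanotubes[3], 0.05 $\mu_B$ in C/Fe multilayers[4] and up to about 0.5 $\mu_B$ in graphene on nickel[5]. Höhne *et al.*[2] obtained $\lambda_s\lesssim0.4$ nm for a disordered carbon film on magnetite, but only $\lambda_s\lesssim4$ nm for graphite. Calculations[6] also treat a chosen interface, whereas the interfaces in the meteorite are unknown.

The closest general results that we know are the Friedel sum rule[7], which fixes the total charge displaced by an impurity in a Fermi liquid, and the theorem of Bravyi and Gosset[8] that an interacting impurity excites few bath modes in the ground state. Neither gives an explicit limit on the moment of the host alone at finite temperature, or allows exchange in the host. Our approach is analytical and uses no new measurements.

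We give each carbon atom one $\pi$ orbital. The $k$ atoms on which the magnet acts directly are the *contact atoms*, labelled $a$. The others form the *host* $G$, with sites $x$. Measuring energies from the chemical potential and setting $k_B=1$, the Hamiltonian is

$$\mathcal H=\sum_{x,x',\sigma}H_{xx'}c^\dagger_{x\sigma}c_{x'\sigma}+\sum_{x,a,\sigma}\big(B_{xa}c^\dagger_{x\sigma}c_{a\sigma}+\text{h.c.}\big)+\mathcal H_{\rm mag}.\tag{1}$$

The matrices $H$ and $B$ are arbitrary but independent of spin. The term $\mathcal H_{\rm mag}$ is any Hamiltonian, even in fermion operators, for the contact atoms and finitely many further orbitals and spins. It may include hybridization, Coulomb repulsion, spin–orbit coupling and the field that aligns the inclusions.

Let $\mathbf m_x$ be the thermal spin moment at $x$ in units of $\mu_B$. Traces include spin, and $\sum_\omega$ runs over $\omega=(2n+1)\pi T$ for all integers $n$. Put

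$$X(\omega)=B^\dagger(\omega^2+H^2)^{-1}B,\qquad v_a^2=\sum_x|B_{xa}|^2 .$$

Our first result is that *for every Hamiltonian (1) and every $T>0$,*

$$\sum_{x\in G}|\mathbf m_x|\;\le\;T\sum_\omega\frac1{2|\omega|}\operatorname{Tr}\frac{X}{1+X}\;\le\;\sum_aF(v_a)\;\le\;\Phi\equiv\sum_{x,a}F(|B_{xa}|),\tag{2}$$

where, in terms of the digamma function $\psi$,

$$F(v)=T\sum_\omega\frac{v^2}{|\omega|(\omega^2+v^2)}=\frac1\pi\Big[\operatorname{Re}\psi\Big(\frac12+\frac{iv}{2\pi T}\Big)-\psi\Big(\frac12\Big)\Big].$$

For $v\gg T$, $F(v)\approx\pi^{-1}\ln(1.134\,v/T)$. The contact orbitals add at most 1 $\mu_B$ each.

We take in-plane and interlayer hopping energies[9] $\gamma_0=3.16$ eV and $\gamma_1=0.39$ eV, and $T=0.025852$ eV (300 K). Then $F(\gamma_0)<1.571$ and $F(\gamma_1)<0.902$. An atom with at most three in-plane and two interlayer bonds has $v_a<5.51$ eV and $F(v_a)<1.75$. The total carbon moment is therefore below $2.75k$.

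To prove (2), we first express the many-body problem as a one-particle problem. Give the odd fermion operators the inner product $(\alpha,\beta)=\langle\alpha^\dagger\beta+\beta\alpha^\dagger\rangle$. The map $L=[\mathcal H,\cdot\,]$ is self-adjoint, and the creation operators are orthonormal. The one-particle space $\mathfrak h$ of host and contact orbitals is thus a subspace. On its host part $\mathfrak h_G$, $L$ acts as $K=H+B^\dagger$, whatever $\mathcal H_{\rm mag}$ may be.

The Fermi function and the Boltzmann weights satisfy $f(E_m-E_n)=p_m/(p_m+p_n)$. Expanding in eigenstates of $\mathcal H$ therefore gives

$$\langle c_j^\dagger c_i\rangle=(c_i^\dagger,f(L)c_j^\dagger),\qquad f(L)=\frac12+T\sum_\omega(i\omega-L)^{-1},\tag{3}$$

with $\pm\omega$ summed together.

Next we use the Cayley transform, as in von Neumann's theory of self-adjoint extensions[10]:

$$(i\omega-L)^{-1}=\frac{1+W}{2i\omega},\qquad W=(i\omega+L)(i\omega-L)^{-1}.\tag{4}$$

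The operator $W$ is unitary. For $\varphi\in\mathfrak h_G$ it sends $(i\omega-K)\varphi$ to $(i\omega+K)\varphi$. So it maps $\mathcal N_-=(i\omega-K)\mathfrak h_G$ onto $\mathcal N_+=(i\omega+K)\mathfrak h_G$ by a partial isometry $W_0$ that depends only on $K$. Being unitary, it also maps the orthogonal complement of $\mathcal N_-$ onto that of $\mathcal N_+$. Its compression to $\mathfrak h$ is therefore

$$W_0+\Pi_+W\Pi_-,\tag{5}$$

where $\Pi_\pm$ projects onto the complement of $\mathcal N_\pm$ in $\mathfrak h$. Only the second term depends on the magnet.

A vector with contact component $\xi$ lies in the range of $\Pi_\pm$ exactly when its host component is $-(H\mp i\omega)^{-1}B\xi$. This component has squared norm $\xi^\dagger X\xi$. Writing $P$ for the projector onto the host and $\|\cdot\|_2$ for the Hilbert–Schmidt norm, we get

$$\|P\Pi_\pm\|_2^2=\operatorname{Tr}\frac{X}{1+X}\le2\sum_a\frac{v_a^2}{\omega^2+v_a^2}.\tag{6}$$

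The inequality follows from the concavity of $t/(1+t)$ and from $X\le B^\dagger B/\omega^2$.

Now let $J$ act at each host site as $\mathbf e_x\cdot\boldsymbol\sigma$, with $\mathbf e_x$ a unit vector along $\mathbf m_x$, and let it vanish elsewhere. By (3), $\sum|\mathbf m_x|=\operatorname{Tr}Jf(L)$. The identity and $W_0$ are independent of spin and contribute nothing. The remaining term obeys

$$|\operatorname{Tr}J\Pi_+W\Pi_-|\le\|P\Pi_+\|_2\,\|P\Pi_-\|_2 .$$

Summing over $\omega$ gives the first two inequalities in (2). The third holds because $t/(\omega^2+t)$ is subadditive in $t$. This completes the proof.

The logarithm in $F$ cannot be removed. Take one contact orbital, coupled uniformly to host levels that fill $[0,v]$, with $\sum|B_{xa}|^2=v^2$. For spin ↑, place the contact level at zero and couple it equally to magnet levels that fill $[-v,0]$. For spin ↓, raise the contact level to infinity.

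In the limit of dense levels, the ↑ contact Green function at $\omega>0$ is $1/i[\omega+2v\arctan(v/\omega)]$ and the ↓ one vanishes. Multiplying by $B^\dagger(i\omega-H)^{-2}B=v[(i\omega-v)^{-1}-(i\omega)^{-1}]$ and summing gives the host moment,

$$T\sum_\omega\frac{v^2}{|\omega|(\omega^2+v^2)}\cdot\frac{v}{|\omega|+2v\arctan(v/|\omega|)}.$$

The last factor tends to $1/\pi$ at low frequency. The ratio of this moment to the bound $F(v)$ therefore tends to $1/\pi$ as $T\to0$.

Could exchange within the graphite sustain the polarization further out? Coey *et al.*[1] suggested that an enhanced susceptibility might help. We treat this in Stoner theory, keeping $\mathcal H_{\rm mag}$ exact. The equilibrium state $\rho$ minimizes

$$\operatorname{Tr}\rho\mathcal H+T\operatorname{Tr}\rho\ln\rho-\frac U4\sum_{x\in G}|\mathbf m_x|^2,\tag{7}$$

with no restriction on the pattern or directions of the moments. The usual range for $sp^2$ carbon[11] is $U=3.0$–$3.5$ eV.

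Let $H_0$ be the bounded, spin-independent Hamiltonian of the carbon with the inclusions filled in, so that $H$ and $B$ are blocks of $H_0$. Define

$$A(\omega)=\sup_x\langle x|(\omega^2+H_0^2)^{-1}|x\rangle,\qquad\chi=2T\sum_\omega A(\omega),\qquad C=T\sum_\omega\frac{A(\omega)}{|\omega|},$$

$$U_c=\frac2\chi,\qquad E=2\sum_{x,a}|B_{xa}|\big(1+|f(H_0)_{ax}|\big),\qquad Y=\frac{U^2E}{U_c-U}.$$

Our second result is that *for $0<U<U_c$, every minimizer of (7) satisfies*

$$\sum_{x\in G}|\mathbf m_x|\le M_1\equiv\frac{2\Phi+CY}{1-U/U_c},\qquad\Big|\sum_{x\in G}\mathbf m_x\Big|\le3\Phi+CY+UTA(2T)M_1.\tag{8}$$

Both bounds are sums over boundary bonds, and neither contains the volume. For a graphene sheet at low temperature $U_c=2.23\gamma_0$. This is exactly where the sheet orders antiferromagnetically by itself in mean-field theory[12], so the range of $U$ in the first bound cannot in general be extended.

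The proof starts from the identity $-U|\mathbf m|^2/4=\min_{\mathbf V}(|\mathbf V|^2/U-\mathbf V\cdot\mathbf m)$. It shows that a minimizer is the Gibbs state of (1) with $H$ replaced by $H+Z$. Here $Z$ acts at $x\in G$ as $-\mathbf V_x\cdot\boldsymbol\sigma$, and $\mathbf V_x=U\mathbf m_x/2$. We first bound these fields by a free-energy comparison, and then bound the moment they produce.

Let $D$ be the one-particle density matrix of the host, and put $Q=1-2D$. Let $\eta(y)$ be the entropy of a level with occupation $(1-y)/2$, and define

$$\mathcal F(D)=\operatorname{Tr}HD-T\operatorname{Tr}\eta(Q),\qquad\mathcal F_0=\operatorname{Tr}P\big[H_0f(H_0)-T\eta(y_0(H_0))\big],$$

where $y_0(\varepsilon)=\tanh(\varepsilon/2T)$. The series $\eta(y)=\ln2-\sum_{j\ge1}y^{2j}/[2j(2j-1)]$ shows that $\eta$ is concave in $y^2$. Its tangent at $y_0^2$ gives

$$-\tfrac12\varepsilon y-T\eta(y)\ge-\tfrac12\varepsilon y_0-T\eta(y_0)+\tfrac14w(\varepsilon)(y-y_0)^2,\qquad w=\varepsilon/y_0 .$$

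This scalar inequality is known from BCS theory[13]. For each eigenvector of $Q$, set $y$ equal to its eigenvalue and average $\varepsilon$ over the spectral measure of $H_0$ in that vector. Summing over eigenvectors, with $Q$ extended by zero outside $G$, yields

$$\mathcal F(D)-\mathcal F_0\ge\tfrac14\big\|w(H_0)^{1/2}\big(Q-y_0(H_0)\big)P\big\|_2^2 .$$

Since $1/w(\varepsilon)=2T\sum_\omega(\omega^2+\varepsilon^2)^{-1}$, the Cauchy–Schwarz inequality gives $|\varphi(x)|^2\le\chi\|w(H_0)^{1/2}\varphi\|^2$ for any spinor $\varphi$. Apply this to the two columns of $Q-y_0(H_0)$ at site $x$. The $2\times2$ diagonal block there has traceless part $-\mathbf m_x\cdot\boldsymbol\sigma$, so its squared norm is at least $2|\mathbf m_x|^2$. Hence, for a host of any shape,

$$\mathcal F(D)\ge\mathcal F_0+\frac{U_c}4\sum_{x\in G}|\mathbf m_x|^2.\tag{9}$$

Now compare $\rho$ with a trial state. Keep its reduced state outside $G$, and place the host independently in the unpolarized free-fermion state with density matrix $D_0=Pf(H_0)P$. Entropy is subadditive, and free-fermion states maximize it at given $D$. Each boundary hopping term has norm $2|B_{xa}|$ and has zero expectation in the trial state. Minimality of (7) therefore implies

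$$\mathcal F(D)-\frac U4\sum|\mathbf m_x|^2\le\mathcal F(D_0)+2\sum|B_{xa}|.$$

By Jensen's inequality, the entropy of $D_0$ is at least $\operatorname{Tr}P\eta(y_0(H_0))$. Its energy differs from $\operatorname{Tr}PH_0f(H_0)$ only through boundary bonds, by at most $2\sum|B_{xa}||f(H_0)_{ax}|$. The right side is thus at most $\mathcal F_0+E$. Together with (9), this gives

$$\sum_x|\mathbf V_x|^2\le Y.\tag{10}$$

Let $\mathbf m'_x$ be the moments of $f(H_0+Z)$, that is, those produced by the same fields with the inclusions filled in. This system and the real one have the same $K=H+Z+B^\dagger$. Equations (3)–(6) do not require spin independence, so $W_0$ cancels in the difference and each system leaves one term bounded by (6).

We can also apply the proof of (2) to $L=H_0+Z$ with the complement of $G$ as the host, since $Z$ vanishes there. The two estimates are

$$\sum_{x\in G}|\mathbf m_x-\mathbf m'_x|\le2\Phi,\qquad\sum_{x\notin G}|\mathbf m'_x|\le\Phi.\tag{11}$$

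Finally, put $g=(i\omega-H_0)^{-1}$, and let $W'$ be the unitary (4) for $H_0+Z$. The resolvent identity reads

$$(i\omega-H_0-Z)^{-1}-g=gZg+\frac{gZ^2g}{2i\omega}+\frac{gZW'Zg}{2i\omega}.$$

The middle term is independent of spin, so it carries no moment. The last has trace norm at most $A(\omega)Y/|\omega|$, and contributes at most $CY$ to $\sum|\mathbf m'_x|$. The first has trace norm at most $2A(\omega)\sum|\mathbf V_x|$, and contributes at most $\chi\sum|\mathbf V_x|=(U/U_c)\sum|\mathbf m_x|$. With (11), this proves the first bound in (8).

The net moment of the first term, summed over all sites, is exactly $-2\sum_xf'(H_0)_{xx}\mathbf V_x$. Because $-2f'(\varepsilon)\le2T/(4T^2+\varepsilon^2)$, its size is at most $UTA(2T)M_1$. Adding $CY$ and both estimates in (11) proves the second bound.

We now evaluate the constants for neutral Bernal graphite with hoppings $\gamma_0$ and $\gamma_1$. Its Hamiltonian separates into blocks

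$$\begin{pmatrix}\tau&s\\s&0\end{pmatrix},\qquad\tau=2\gamma_1\cos\theta,\quad s=\gamma_0\sqrt q,\quad q=|1+e^{i\theta_1}+e^{i\theta_2}|^2,$$

with independent uniform angles. Set $p=s^2+\omega^2$. The diagonal elements of $(\omega^2+H_0^2)^{-1}$ are averages of $p/(p^2+\tau^2\omega^2)$ on atoms with interlayer bonds, and of $(p+\tau^2)/(p^2+\tau^2\omega^2)$ on the others. Thus

$$A(\omega)\le\Big\langle\frac1p\Big\rangle+\Big\langle\frac{\tau^2}{p^2+\tau^2\omega^2}\Big\rangle.\tag{12}$$

The variable $q$ is the squared length of a three-step planar random walk, for which we use three published facts[14,15]. On $[0,1)$ its density is a power series with positive coefficients and constant term $\kappa=1/(\sqrt3\pi)$. The probability that $q\le1$ is $1/4$. Lastly, $\langle q^{-1/2}\rangle=0.89644\ldots$

Write the law of $q$ as $\kappa\,dq$ on $[0,1]$ plus a positive remainder $\nu$. Then $\nu([0,1])<0.0663$ and $\int q^{-1/2}d\nu<0.529$. For each density $(j+1)q^j$ on $[0,1]$ with $j\ge1$, the means of $q^{-1}-q^{-1/2}$ and $q^{-3/2}-q^{-1/2}$ are at most $2/3$ and $8/3$. It follows that

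$$\int\max(q^{-1},q^{-1/2})\,d\nu<0.574,\qquad\int q^{-3/2}d\nu<0.706 .$$

The uniform part of the law can be integrated using $\langle(\tau/\omega)\arctan(\tau/\omega)\rangle=h(\omega)$, where $h=\sqrt{1+4\gamma_1^2/\omega^2}-1$. With $\ell=\ln(1+\gamma_0^2/\omega^2)$, the two terms of (12) give

$$A(\omega)\le\Big[\frac{\kappa\ell}{\gamma_0^2}+\int\frac{d\nu}p\Big]+\Big[\frac{\kappa h}{\gamma_0^2}+2\gamma_1^2\int\frac{d\nu}{p^2}\Big].\tag{13}$$

At 300 K the sums over $n\ge0$ satisfy

$$\sum h<15.76,\qquad\sum\frac h{2n+1}<9.96,\qquad\sum\frac\ell{2n+1}<12.04 .$$

To check these, keep four terms of the first two sums and two terms of the third. Bound the convex tails by midpoint integrals, using $h\le2\gamma_1^2/\omega^2$.

For the $\nu$ integrals we use $2T\sum_\omega p^{-2}\le1/(2s^3)$ and $p^2\ge3s^3|\omega|$. We also use $T\sum_\omega(|\omega|p)^{-1}=F(s)/s^2$, and $F(s)\le F(\gamma_0)\max(1,s/\gamma_0)$, which follows from $0\le sF'(s)\le1/2$. The first term of (12) contributes at most $\langle1/s\rangle$ to $\chi$. Altogether,

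$$\chi\le(0.2837+0.0301+0.0035)\ \text{eV}^{-1},\qquad U_c>6.3\ \text{eV},$$

$$C\le\frac{[1.409+0.902]+[1.166+0.220]}{\gamma_0^2}<0.371\ \text{eV}^{-2},\qquad A(2T)<0.514\ \text{eV}^{-2}.$$

Since $\sum_a|y_0(H_0)_{ax}|^2\le1$, the equivalence of neighbours gives $|f(H_0)_{ax}|\le1/(2\sqrt3)$ within a sheet and $1/(2\sqrt2)$ between sheets. An in-plane boundary bond therefore adds at most $2.578\gamma_0$ to $E$, and an interlayer bond at most $2.708\gamma_1$.

These bounds limit the decay length directly. Let a magnet touch the outer sheet of a neutral stack of large lateral size. The remaining sheets separate into blocks of the same form, with different values of $\tau$. Half the contact atoms have a bond to the host, and for these $X_{aa}\le\gamma_1^2\langle1/p\rangle$. By the first inequality in (2), all the deeper sheets together carry at most

$$\tfrac12\times2.311\,(\gamma_1/\gamma_0)^2<0.018\ \mu_B\ \text{per surface atom}.$$

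Arbitrary band bending raises this limit to $F(\gamma_1)/2<0.46$. For a neutral stack with $U\le3.5$ eV, (8) limits the net moment to 2.4.

An exponential profile with contact-sheet moment $m_0$ and $\lambda_s=5$ nm would put $14.4\,m_0$ in those sheets. Complete polarization corresponds to $m_0=1$, and the magnetization of magnetite to $m_0\approx0.35$. Either value violates all three limits. For $m_0\ge0.35$, the first limit requires $\lambda_s<0.12$ nm, compared with the experimental limit of 4 nm for graphite[2].

Spherical inclusions also cut through the sheets. We take the contact atoms to be all those within one interlayer spacing, 0.335 nm, of an inclusion. Bonds of length $d$ and number density $n_b$ cross a randomly placed sphere at a mean rate of at most $n_bd/2$ per unit area. Graphite has 114 atoms per nm$^3$, and its in-plane bonds are 0.142 nm long.

For $r_0=50$ nm, each nm$^2$ of interface then has on average at most 38.5 contact atoms, 12.4 in-plane boundary bonds and 9.7 interlayer boundary bonds. Per nm$^2$, this gives $\Phi<28.3$ and $E<111.3$ eV. Including the contact atoms, (2) limits the carbon moment to 67 $\mu_B$ nm$^{-2}$. If the bond geometry is left unspecified, the bound $2.75k$ gives 106 $\mu_B$ nm$^{-2}$.

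For $U=3.5$ eV we find $Y<487$ eV$^2$ and $M_1<535$ per nm$^2$. Equation (8) then gives

$$38.5+84.9+180.7+24.9<330\ \mu_B\,\text{nm}^{-2}.$$

For $U=3.0$ eV the corresponding figure is 250.

Table I compares these ceilings with the data. Without enhancement, the mean carbon magnetization cannot exceed 3.6 Am$^2$kg$^{-1}$, or 0.008 $\mu_B$ per atom, against the reported 23 Am$^2$kg$^{-1}$. The enhanced ceiling corresponds to 0.04 $\mu_B$ per atom, which is too close to the reported mean to decide the matter. The individual samples provide a stronger test. Samples 1.1, 1.3, 1.7, 1.8 and 1.9 exceed the first ceiling by factors of 7–16, and the enhanced ceiling by factors of 1.4–3.3.

The comparison assigns a radius of 50 nm to all the ferromagnetic material, although the micrographs show veins and particles of all sizes down to about that scale[1]. Much finer particles would weaken it, but sample 1.1 remains above even the enhanced ceiling for radii down to 16 nm. Without enhancement there is also a statement independent of geometry: 0.05 $\mu_B$ per atom requires at least 1.8% of all carbon atoms to be contact atoms. The 50-nm spheres provide about 0.44%.

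Nor do the cross-checks in ref. 1 force the excess onto the carbon. The density of sample 1.7, 3,350 kg m$^{-3}$, was said to limit its magnetization to 38 Am$^2$kg$^{-1}$. A graphite–iron mixture of that density has an iron mass fraction of $(1-2260/3350)/(1-2260/7874)=0.456$. The limit is therefore 100 Am$^2$kg$^{-1}$, well above the measured 51.5.

The limit based on magnetically ordered iron appears to count only magnetite and kamacite, which contain 17.8 wt% iron in that sample. Adding the 6.4 wt% broad Mössbauer component as iron raises it to 53 Am$^2$kg$^{-1}$. The extrapolation to the density of graphite, 21(13) Am$^2$kg$^{-1}$, is 1.6 standard deviations from zero.

We have not identified the source of the excess. Replacing 4–20% of the weighed powder by unrecorded kamacite would reproduce it in the five samples, but this is a conjecture that needs an experimental test. Our bounds concern the equilibrium spin moment of $\pi$ electrons. They treat interactions exactly in the magnet and contact atoms, but only at the Stoner level in the host, and the numerical enhanced ceiling assumes a crystalline host. They do not exclude magnetism from a high density of defects, such as the hydrogen proposed in ref. 2.

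Within these assumptions, no choice of magnet or interface chemistry produces the proposed 5-nm polarized shell. Equations (2) and (8) use no special property of carbon, so they can also test claims of large induced moments in other tight-binding hosts. For graphite, they show that a large proximity magnetization requires a large fraction of the atoms to touch the magnet.

1. Coey J. M. D., Venkatesan M., Fitzgerald C. B., Douvalis A. P. & Sanders I. S. Ferromagnetism of a graphite nodule from the Canyon Diablo meteorite. *Nature* **420**, 156–159 (2002).

2. Höhne R., Ziese M. & Esquinazi P. Searching for a magnetic proximity effect in magnetite-carbon structures. *Carbon*, doi:10.1016/j.carbon.2004.07.020 (2004); arXiv:cond-mat/0409447.

3. Céspedes O., Ferreira M. S., Sanvito S., Kociak M. & Coey J. M. D. Contact induced magnetism in carbon nanotubes. *J. Phys.: Condens. Matter* **16**, L155–L161 (2004).

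4. Mertins H.-Ch. *et al.* Direct observation of local ferromagnetism on carbon in C/Fe multilayers. *Europhys. Lett.* **66**, 743–748 (2004).

5. Aboljadayel R. O. M. *et al.* Determining the proximity effect induced magnetic moment in graphene by polarized neutron reflectivity and X-ray magnetic circular dichroism. arXiv:2101.09946.

6. Ferreira M. S. & Sanvito S. Contact-induced spin polarization in carbon nanotubes. *Phys. Rev. B* **69**, 035407 (2004).

7. Langreth D. C. Friedel sum rule for Anderson's model of localized impurity states. *Phys. Rev.* **150**, 516–518 (1966).

8. Bravyi S. & Gosset D. Complexity of quantum impurity problems. *Commun. Math. Phys.* **356**, 451–500 (2017).

9. Dresselhaus M. S. & Dresselhaus G. Intercalation compounds of graphite. *Adv. Phys.* **30**, 139–326 (1981).

10. Akhiezer N. I. & Glazman I. M. *Theory of Linear Operators in Hilbert Space* (Dover, New York, 1993).

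11. Yazyev O. V. Emergence of magnetism in graphene materials and nanostructures. *Rep. Prog. Phys.* **73**, 056501 (2010).

12. Sorella S. & Tosatti E. Semi-metal–insulator transition of the Hubbard model in the honeycomb lattice. *Europhys. Lett.* **19**, 699–704 (1992).

13. Frank R. L., Hainzl C., Seiringer R. & Solovej J. P. Microscopic derivation of Ginzburg–Landau theory. *J. Am. Math. Soc.* **25**, 667–713 (2012).

14. Borwein J. M., Straub A., Wan J. & Zudilin W. Densities of short uniform random walks. *Can. J. Math.* **64**, 961–990 (2012).

15. Borwein J. M., Nuyens D., Straub A. & Wan J. Some arithmetic properties of short random walk integrals. *Ramanujan J.* **26**, 109–132 (2011).

Table I **Reported excess magnetization and upper bounds on the proximity contribution**

| Sample | $\Delta\sigma$ (Am$^2$kg$^{-1}$) | Interface area (m$^2$g$^{-1}$) | Moment needed ($\mu_B$ nm$^{-2}$) | Ceiling, $U=0$ (Am$^2$kg$^{-1}$) | Ceiling, $U=3.5$ eV (Am$^2$kg$^{-1}$) |
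|---|---|---|---|---|---|
| 1.1 | 36.7 | 3.62 | 1,090 | 2.3 | 11.1 |
| 1.2 | 0 | 4.42 | 0 | 2.7 | 13.5 |
| 1.3 | 8.7 | 1.37 | 680 | 0.9 | 4.2 |
| 1.4 | 0.1 | 3.24 | 3 | 2.0 | 9.9 |
| 1.5 | 4.9 | 3.53 | 150 | 2.2 | 10.8 |
| 1.6 | 1.4 | 2.61 | 58 | 1.6 | 8.0 |
| 1.7 | 19.3 | 3.22 | 650 | 2.0 | 9.9 |
| 1.8 | 16.4 | 1.98 | 890 | 1.2 | 6.1 |
| 1.9 | 18.1 | 4.09 | 480 | 2.5 | 12.5 |
| 1.10 | 1.4 | 2.12 | 71 | 1.3 | 6.5 |
| **Mean** | **10.7** | **3.02** | **380** | **1.9** | **9.2** |

The excess $\Delta\sigma$ and the phase fractions are from Table I of ref. 1. Magnetizations and areas are per unit sample mass. The area is $3/r_0$ times the inclusion volume, with $r_0=50$ nm and densities of 7,900 kg m$^{-3}$ for kamacite and 5,000 kg m$^{-3}$ for oxidized magnetite and 'nc iron'. The low density assigned to 'nc iron' favours the proximity hypothesis. Means are unweighted, the mean moment needed is the ratio of mean excess to mean area, and the mean carbon content is 52.3 wt%.
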